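\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ud}{\mathrm d}
\newcommand{\ii}{\mathrm i}

\title{Connection Probabilities for Metric Graph GFF\\ with Arbitrary Boundary Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the scaling limit of the connection probabilities for the sign clusters of the planar Gaussian free field (GFF) on the metric graph, for any number of boundary arcs and any piecewise constant boundary values. Beyond two arcs, earlier formulas required the boundary values to be tuned to the height gap of the field.

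When the arcs are disjoint, each probability is a finite sum of contour integrals of one explicit Fredholm determinant. When arcs of opposite signs touch, it is the limit of this expression as the gaps close. The same formula gives the connection probabilities for a critical Brownian loop soup together with boundary excursions of any bounded intensity. The proof starts from the expansion of conformal blocks in the pure partition functions of multiple $\mathrm{SLE}_4$, due to Peltola and Wu.
\end{abstract}

\tableofcontents

\section{Introduction}

Crossing probabilities are among the simplest conformally invariant quantities of a critical planar model, and in a few models they can be computed exactly. This article concerns the sign clusters of the Gaussian free field (GFF) on the metric graph, introduced by T.~Lupu~\cite{Lup16}. Give the field non-zero boundary values on $n$ arcs, and group together the arcs that are joined by paths on which the field does not vanish. We ask for the law of this random partition in the scaling limit.

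A reflection argument gives the probability that a prescribed set of arcs is separated from all the others~\cite{Lup16,LuW18}. This answers the question for $n=2$, but for $n\ge3$ these identities do not determine the law. Further formulas are known when the boundary values are tuned to the height gap $2\lambda$ of the field. E.~Peltola and H.~Wu~\cite{PW19} computed the connection probabilities of the level lines for boundary data with alternating jumps $\pm2\lambda$. After work of J.~Ding, M.~Wirth, and H.~Wu on rectangles~\cite{DWW22}, M.~Liu and H.~Wu~\cite{LiW21} studied the metric graph GFF with alternating boundary values $\pm\mu$, and obtained explicit limits for $\mu=2\lambda$. Recent developments include the relation between level lines and degenerate conformal blocks at $c=1$~\cite{KPS26}, and crossing probabilities in the annulus~\cite{HLW26}.

Degenerate blocks correspond to jumps that are integer multiples of $2\lambda$, and they satisfy differential equations of BPZ type. Such equations are not available for other jumps. To our knowledge, the problem for general boundary values has been open, even for three arcs. Here we solve it for all $n$ and all piecewise constant boundary data.

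\subsection{Loop Soup Clusters and a Fredholm Determinant}

We begin in the continuum. Let $n\ge2$, let $A_1<\dots<A_n$ be disjoint compact intervals of $\R=\partial\HH$, and let $\theta\ge0$ be a bounded measurable function that vanishes outside of them. Take a critical ($c=1$) Brownian loop soup in $\HH$ and an independent Poisson process of Brownian excursions with intensity
\begin{equation}\label{eq:intensity}
\frac14\iint\frac{\theta(x)\theta(x')}{(x-x')^2}\;\PP^{x,x'}\,\ud x\,\ud x',
\end{equation}
where $\PP^{x,x'}$ is the law of the excursion from $x$ to $x'$. A \emph{chain} is a finite sequence of these loops and excursions in which consecutive members intersect. Let $\cP$ be the finest partition of $\{1,\dots,n\}$ such that $i$ and $j$ are in the same block whenever a chain meets both $A_i$ and $A_j$. This model corresponds to the GFF with boundary data $2\lambda\theta$.

Our formula has two ingredients. The first is a determinant. Set
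\[
F_j(z):=\exp\Big(\int_{A_j}\frac{\theta(x)\,\ud x}{x-z}\Big),\qquad
h_{ij}:=\int_{A_i}\int_{A_j}\frac{\theta(x)\theta(x')}{(x-x')^2}\,\ud x'\,\ud x\quad(i\ne j).
\]
If $\theta$ equals a constant $\theta_j$ on $A_j=[a_j,b_j]$, then $F_j(z)=\big(\frac{z-b_j}{z-a_j}\big)^{\theta_j}$. Choose counterclockwise circles $\gamma_j$ around $A_j$ that bound disjoint closed discs. For $i\ne j$, define $K_{ij}\colon L^2(\gamma_j)\to L^2(\gamma_i)$ by
\[
K_{ij}f(z):=\oint_{\gamma_j}\frac{F_j(w)/F_j(z)-1}{z-w}\,f(w)\,\frac{\ud w}{2\pi\ii},
\]
and put $K_{ii}:=0$. These kernels are smooth. For an $n\times n$ matrix $g$, we define the Fredholm determinant
\begin{equation}\label{eq:D}
D_\theta(g):=\det\big(1+(g_{ij}K_{ij})_{i,j=1}^n\big).
\end{equation}

The second ingredient is a linear functional that does not depend on $\theta$ or on the intervals. Consider a convex polygon with vertices $1,\dots,2n$, where $2i-1$ and $2i$ \emph{belong to $A_i$}. A \emph{chord} is a side or a diagonal. Attach a vector $y_k\in\C^2$ to each vertex, and write $[\cdot,\cdot]$ for the determinant of two vectors. For a chord $e=\{k,l\}$ set $t_e:=[y_k,y_l]$, where $k$ is the odd endpoint if the parities differ, and $k<l$ otherwise. We call $y$ \emph{normalized} if $t_{\{2i-1,2i\}}=1$ for all $i$, and we then set
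\[
g(y)_{ij}:=[y_{2i-1},y_{2j}].
\]
For a triangulation $\Delta$, let $\Delta^*$ be the set of its $3n-3$ chords other than the sides $\{2i-1,2i\}$. Any non-zero values $t=(t_e)_{e\in\Delta^*}$ determine a normalized $y(t)$, uniquely up to $\mathrm{SL}_2(\C)$; see Section~\ref{sec:laurent}.

A \emph{skeleton} is a set $E$ of non-crossing chords, each joining an odd vertex of one interval to an even vertex of another. It generates a partition $\sigma(E)$ of $\{1,\dots,n\}$. Fix a triangulation $\Delta_E\supset E$ for each skeleton. For a partition $\sigma$ and an $\mathrm{SL}_2$-invariant function $f$ of $y$, define
\begin{equation}\label{eq:Lambda}
\Lambda_\sigma(f):=\sum_{E\colon\sigma(E)=\sigma}\ \oint\cdots\oint f(y(t))\prod_{e\in E}\frac1{t_e-1}\prod_{e\in\Delta_E^*}\frac{\ud t_e}{2\pi\ii\,t_e},
\end{equation}
where all contours are the circles $|t_e|=2$. We write $\Lambda_\sigma(D_\theta)$ when $f(y)=D_\theta(g(y))$.

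\begin{theorem}\label{thm:main}
For every $\theta$ as above and every partition $\sigma$ of $\{1,\dots,n\}$,
\begin{equation}\label{eq:main}
\PP[\cP=\sigma]=\exp\Big(-\sum_{i<j}h_{ij}\Big)\,\Lambda_\sigma(D_\theta).
\end{equation}
\end{theorem}

We record a few comments on this formula.
\begin{itemize}
\item The sum in~\eqref{eq:Lambda} is finite. By the theorem, the choices of circles and triangulations do not affect~\eqref{eq:main}.
\item If $\theta$ is a constant $\theta_j$ on each $A_j$, then~\eqref{eq:main} shows that the probabilities extend to entire functions of $(\theta_1,\dots,\theta_n)$.
\item If the $\theta_j$ are integers, the operators have finite rank. The case $\theta_1=\dots=\theta_n=1$ is that of~\cite[Theorem~1.4]{PW19}.
\item Kernels of this type represent isomonodromic tau functions~\cite{GL18}. We do not use this connection.
\end{itemize}

\subsection{Metric Graph GFF}

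Let $\Omega$ be a domain bounded by a simple closed path of $\Z^2$, for instance a rectangle, and let $1/\delta$ be a large integer. The metric graph is the union of the edges of $\delta\Z^2$ that have an endpoint in $\Omega$. Let $u\colon\partial\Omega\to\R$ be piecewise constant with finitely many jumps. On the vertices, the field $\Gamma^\delta$ has boundary values $u$ and density proportional to $\exp\big(-\frac12\sum_{\text{edges}}(\nabla\Gamma^\delta)^2\big)$. On the edges, it is interpolated by independent Brownian bridges of duration one. In this normalization, $\lambda=\sqrt{\pi/8}$.

Let $A_1,\dots,A_n$, in counterclockwise order, be the closures of the maximal boundary arcs on which $u>0$ or on which $u<0$, and let $s_i$ be the sign of $u$ on $A_i$. Two of these arcs can touch only if their signs are opposite. Let $\cP^\delta$ be the partition generated by the paths between the arcs on which $\Gamma^\delta\ne0$. Each of its blocks consists of arcs of one sign, and we call such partitions \emph{monochromatic}.

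\begin{theorem}\label{thm:lattice}
For every piecewise constant $u$ and every monochromatic $\sigma$, the limit $P_\sigma(u):=\lim_{\delta\to0}\PP[\cP^\delta=\sigma]$ exists and is conformally invariant. It is given as follows.
\begin{enumerate}
\item Suppose that the arcs are disjoint. Let $\varphi\colon\Omega\to\HH$ be a conformal map that sends a point between $A_n$ and $A_1$ to $\infty$, and set $\theta=|u\circ\varphi^{-1}|/(2\lambda)$. Then
\begin{equation}\label{eq:signed}
P_\sigma(u)=\exp\Big(-\sum_{i<j\colon s_i=s_j}h_{ij}\Big)\,\Lambda_\sigma(D_\theta).
\end{equation}
\item In general, let $u^\varepsilon$ be obtained by setting $u$ to zero within distance $\varepsilon$ of the points where two arcs touch. Then $P_\sigma(u)=\lim_{\varepsilon\to0}P_\sigma(u^\varepsilon)$, where $P_\sigma(u^\varepsilon)$ is given by~\eqref{eq:signed}.
\end{enumerate}
\end{theorem}

The second part covers the alternating data $\pm\mu$ of~\cite{LiW21} for every $\mu>0$. In that part the answer is a limit of explicit expressions, and we do not evaluate the limit in closed form for general $\mu$.

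\subsection{$n=3$ and $n=4$: Two Examples}

\begin{corollary}\label{cor:examples}
\begin{enumerate}
\item For $n=3$ in Theorem~\ref{thm:main}, the probability that no two intervals are connected equals
\[
e^{-h_{12}-h_{13}-h_{23}}\,\det(1-K_{12}K_{23}K_{31}).
\]
\item For four disjoint arcs of alternating signs in Theorem~\ref{thm:lattice}, the probability that $A_1$ is connected to $A_3$ converges to
\[
e^{-h_{13}-h_{24}}\oint_{|t|=2}\frac{D_\theta(g_t)}{t(t-1)}\,\frac{\ud t}{2\pi\ii},
\qquad\text{where}\quad
g_t=\begin{pmatrix}1&-1&t&0\\0&1&1-t&1\\1&0&1&1\\1-t^{-1}&t^{-1}&0&1\end{pmatrix}.
\]
\end{enumerate}
\end{corollary}

As a check, take $\theta=1$ on all four arcs, so that $D_\theta$ is a $4\times4$ determinant. Let the gaps close at $x_1<x_2<x_3<x_4$, with $A_1$ tending to $[x_1,x_2]$, and put $q=\frac{(x_2-x_1)(x_4-x_3)}{(x_3-x_1)(x_4-x_2)}$. The prefactor tends to $q(1-q)$ and the integral to $q^3/(1-q)$. We recover the value $q^4$ of~\cite{LiW21}.

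\medskip\noindent\textbf{Method.}
The starting point is an idea of Peltola and Wu~\cite{PW19}. The partition function of a GFF with jumps $\pm2\lambda$ is a sum of pure partition functions of multiple $\mathrm{SLE}_4$, one for each possible connectivity of the level lines, and the probabilities are found by inverting these linear relations. We apply this to staircases with many small steps, which approximate $\theta$ weakly. The inversion in~\cite{PW19} uses a matrix whose size grows with the number of steps. We replace it by the functional $\Lambda_\sigma$, which does not depend on the steps, so that we can pass to the limit.

Several other ideas are borrowed. Determinants of Cauchy type for connection probabilities go back to R.~Kenyon and D.~Wilson~\cite{KW11}. Recording the topology of curves by $\mathrm{SL}_2$-invariants, and recovering probabilities as coefficients, follows~\cite{Ken14,Dub19,BC21}. Lemma~\ref{lem:laurent} is a known property of cluster monomials~\cite{CKLP13}. Deducing convergence from a one-sided comparison and an exact identity is the strategy of~\cite{Lup19}.

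\medskip\noindent\textbf{Outline.}
Section~\ref{sec:pre} collects the results that we quote, and two preparatory lemmas. Section~\ref{sec:stair} proves~\eqref{eq:main} for staircases. In Section~\ref{sec:general} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:examples}. Theorem~\ref{thm:lattice} is proved in Section~\ref{sec:metric}, using a crossing estimate from Appendix~\ref{app}.

\section{Preliminaries}\label{sec:pre}

In this section we recall what we need about multiple $\mathrm{SLE}_4$, loop soups, and metric graphs. We then compute $\Lambda_\sigma$ on products of the variables $t_e$.

\subsection{Pure Partition Functions and Conformal Blocks}

Let $x_1<\dots<x_{2N}$. A \emph{link pattern} $\alpha$ is a non-crossing pairing of $\{1,\dots,2N\}$. Every link joins an odd and an even index. We use two properties of the pure partition functions $\cZ_\alpha>0$ of multiple $\mathrm{SLE}_4$.

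\begin{itemize}
\item[(Z1)] \cite[Proposition~4.5]{PW19} The $\cZ_\alpha$ form a basis of the space of solutions to the $\kappa=4$ BPZ equations that are M\"obius covariant with weight $1/4$ and have power law growth. The coefficient of $\cZ_\alpha$ in a solution is an iterated limit: one collapses the links $\{k,l\}$ of $\alpha$ one at a time, innermost first, after multiplying by $|x_k-x_l|^{1/2}$.
\item[(Z2)] \cite[Propositions~3.5 and~4.9]{PW19} If $\{k,l\}\in\alpha$, then the Loewner chain from $x_k$ with $\kappa=4$ and drift $4\partial_k\log\cZ_\alpha$ is a simple curve $\eta$ ending at $x_l$. Its law $\PP_\alpha$ satisfies
\[
\cZ_\alpha\,\ud\PP_\alpha=|x_k-x_l|^{-1/2}\,\cZ_{\alpha^L}(\HH^L_\eta)\,\cZ_{\alpha^R}(\HH^R_\eta)\,\ud\PP_{k,l}.
\]
Here $\PP_{k,l}$ is chordal $\mathrm{SLE}_4$, the domains $\HH_\eta^L,\HH_\eta^R$ are the two sides of $\eta$, and $\alpha^L,\alpha^R$ are the parts of $\alpha$ in them.
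\end{itemize}

A sequence $\beta\in\{\pm1\}^{2N}$ is \emph{balanced} if its sum is zero. We write $\alpha\sim\beta$ if every link of $\alpha$ joins opposite signs, and we set
\[
\cU_\beta:=\prod_{k<l}(x_l-x_k)^{\beta_k\beta_l/2}.
\]

\begin{lemma}\label{lem:block}
For every balanced $\beta$, we have $\cU_\beta=\sum_{\alpha\sim\beta}\cZ_\alpha$.
\end{lemma}
\begin{proof}
For Dyck paths this is~\cite[Theorem~1.5]{PW19}. In general, $\cU_\beta$ lies in the solution space of (Z1), because the computations in~\cite[Lemmas~6.4 and~6.5]{PW19} use only that $\beta_k=\pm1$ and $\sum_k\beta_k=0$. As $x_k$ and $x_{k+1}$ merge, $(x_{k+1}-x_k)^{1/2}\cU_\beta$ tends to zero if $\beta_k=\beta_{k+1}$. Otherwise it tends to the block with these two entries deleted. So the coefficient of $\cZ_\alpha$ is $\one\{\alpha\sim\beta\}$.
\end{proof}

\subsection{Brownian Loops and Excursions}

The model is conformally invariant, and we measure distances after mapping it to a bounded domain $\Omega$ such as the disc. Almost surely, only finitely many excursions have diameter larger than any given $\varepsilon>0$. We use the following facts.

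\begin{itemize}
\item[(B1)] \cite{SW12} The outer boundaries of the outermost loop soup clusters form a $\mathrm{CLE}_4$. The closed Jordan domains that they bound, which we call \emph{fillings}, are disjoint subsets of $\Omega$. Every loop lies in a filling, and only finitely many fillings have diameter larger than $\varepsilon$.
\item[(B2)] Almost surely, if two of the loops or excursions intersect, then so do any two paths that are uniformly close enough to them; see~\cite{BCL16,Lup19}. Also, an excursion that meets a filling meets the corresponding cluster. Both statements hold because a Brownian path, just after first hitting a connected compact set, surrounds the hitting point at arbitrarily small scales, in a way that is stable under small perturbations.
\item[(B3)] \cite[Section~4]{ALS20a} Let $\theta\ge0$ be piecewise constant. The GFF with boundary data $2\lambda\theta$ has a unique connected local set $\mathbb A\supset\partial\Omega$ such that the conditional mean of the field is a non-negative measure carried by $\mathbb A$. This is the \emph{first passage set} of level zero.
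\item[(B4)] \cite[Section~5.1]{ALS20b} The set $\mathbb A$ has the same law as the union of $\partial\Omega$ and the closure of all chains that contain an excursion.
\end{itemize}

Let $\cC_i$ be the union of $A_i$, the excursions with an endpoint in $A_i$, and the fillings that these excursions meet.

\begin{lemma}\label{lem:hulls}
Almost surely, the sets $\cC_i$ are compact and connected, and $\cP$ is generated by the relation $\cC_i\cap\cC_j\ne\emptyset$. For piecewise constant $\theta$, the partition $\cP$ has the same law as the one induced by the connected components of $\overline{\mathbb A\cap\Omega}\cup\bigcup_iA_i$.
\end{lemma}
\begin{proof}
Connectedness is clear, and compactness follows from the local finiteness of excursions and fillings. Every chain that contains an excursion lies in $\bigcup_i\cC_i$. Conversely, suppose that $\cC_i\cap\cC_j\ne\emptyset$. Since the fillings are disjoint, an excursion attached to $A_i$ and an excursion attached to $A_j$ coincide, intersect, or meet the same filling. By (B2), a chain then meets both arcs. This proves the first assertion. The closure of the chains in (B4) is also contained in the compact set $\bigcup_i\cC_i$, which gives the second.
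\end{proof}

\subsection{Metric Graphs}

Let $H^\delta$ be the discrete boundary Poisson kernel.

\begin{itemize}
\item[(M1)] \cite{Lup16}, \cite[Section~2]{ALS20b} For $u\ge0$, the components of $\{\Gamma^\delta\ne0\}$ have the law of the clusters formed by a metric graph loop soup and an independent Poisson process of excursions. The excursions from $x$ to $x'$ have intensity $\frac12u(x)u(x')$ times the excursion measure, whose mass is $H^\delta(x,x')$ for $x\ne x'$.
\item[(M2)] \cite[Section~4.1]{ALS20b} As $\delta\to0$, the Poisson processes of loops and excursions of diameter larger than $\varepsilon$ converge in law, for the uniform distance modulo reparameterization. The limit is the model~\eqref{eq:intensity} with $\theta=u/(2\lambda)$.
\item[(M3)] \cite{Lup16,LuW18} For $u=u_+-u_-$ of both signs, the zero set of $\Gamma^\delta$ has the law of the zero set for the data $|u|$, conditioned on the event that no cluster joins $\{u>0\}$ to $\{u<0\}$. This event has probability
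\begin{equation}\label{eq:reflect}
\exp\Big(-2\sum_{x,x'}u_+(x)u_-(x')H^\delta(x,x')\Big).
\end{equation}
\end{itemize}

Property (M3) is the reflection principle: changing the sign of the field on the clusters attached to $\{u<0\}$ preserves the unnormalized Gaussian measure, and~\eqref{eq:reflect} is the ratio of the two normalizing constants. The sum in~\eqref{eq:reflect} is the total intensity of the excursions between the two sets. If these sets are at positive distance, then by (M2) the expression~\eqref{eq:reflect} converges to $\exp\big(-\sum_{s_i>0>s_j}h_{ij}\big)$.

\subsection{Triangulations and Laurent Expansions}\label{sec:laurent}

The identity $[y_a,y_b]\,y_c=[y_a,y_c]\,y_b-[y_b,y_c]\,y_a$ constructs $y(t)$ one triangle at a time. For a multiset $G$ of chords, put $t^G:=\prod_{e\in G}t_e$. We call $G$ \emph{admissible} if its chords do not cross, none of them is of the form $\{2i-1,2i\}$, and the vertices $2i-1$ and $2i$ have equal degrees for each $i$.

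\begin{lemma}\label{lem:laurent}
Let $G$ be admissible. If every chord of $G$ joins an odd and an even vertex, then $\Lambda_\sigma(t^G)=\one\{\sigma(\operatorname{supp}G)=\sigma\}$. Otherwise $\Lambda_\sigma(t^G)=0$.
\end{lemma}
\begin{proof}
Fix a skeleton $E$ and put $\Delta=\Delta_E$. The corresponding integral in~\eqref{eq:Lambda} adds up the coefficients of those Laurent monomials whose exponents are positive on $E$ and zero on $\Delta^*\setminus E$. We show that on $t^G$ it equals $\one\{\operatorname{supp}G=E\}$, which proves the lemma. This is clear if $\operatorname{supp}G\subset\Delta$. Suppose then that $G$ contains a diagonal $e_0=\{a,b\}\notin\Delta$, with $a<b$. It suffices to show that every monomial of $t^G$ has a negative exponent at some diagonal of $\Delta$.

We may drop the normalization of $y$ and use the variables $p_{kl}=[y_k,y_l]$, $k<l$, which equal the $t_e$ up to sign. Each $p_e$ is a Laurent polynomial in $(p_f)_{f\in\Delta}$ with non-negative coefficients. This follows by induction on the number of diagonals of $\Delta$ crossed by $e$, on applying Ptolemy's relation to $e$ and the first diagonal that it crosses.

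Now take $y_k=\rho_k\,(1,\zeta_k)$ and a large parameter $s$. For $a<k<b$, set $\rho_k=s$ and $\zeta_k=s^{-1}+(k-a)s^{-2}$. For the other $k$, set $\rho_k=1$, with $\zeta_k=k-a$ for $k\le a$, $\zeta_b=2/s$, and $\zeta_k=k-b$ for $k>b$. All $p_e$ are positive, and as $s\to\infty$,
\[
p_{e_0}\asymp s^{-1},\qquad p_e\asymp s\ \text{ if $e$ crosses $e_0$},\qquad p_e\asymp1\ \text{ otherwise}.
\]
Since $G$ is non-crossing, $p^G\to0$. On the other hand, a monomial with non-negative exponents at all diagonals of $\Delta$ stays bounded below. As all coefficients are non-negative, no such monomial occurs in $p^G$.
\end{proof}

\section{Staircase Boundary Data}\label{sec:stair}

We call $\theta$ a \emph{staircase} if it is integer-valued and has finitely many jumps, each of size $\pm1$. Let $x_1<\dots<x_{2N}$ be the jump points, or \emph{steps}, and let $\beta_k$ be the jump at $x_k$. Within each $A_i$, the partial sums of $\beta$ are non-negative and return to zero. In this section we prove~\eqref{eq:main} for staircases. We first express its left-hand side, and then its right-hand side, through the functions $\cZ_\alpha$.

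For a link pattern $\alpha$, let $\sigma(\alpha)$ be the finest partition of the intervals such that both ends of each link lie in the same block. Draw the links as disjoint crosscuts of $\HH$, and call the complementary components \emph{faces}. If $\alpha\sim\beta$, then $\theta$ takes a single value on the real part of the boundary of each face, which we call its \emph{height}. The boundary of a face of positive height consists of links and of segments that are each contained in one $A_i$. Following it around, we see that
\begin{equation}\label{eq:face}
\text{all intervals $A_i$ touched by a face of positive height lie in one block of $\sigma(\alpha)$.}
\end{equation}

\subsection{Level Lines}

The law of the link pattern in the next proof was found in~\cite[Section~4]{LiW21}. We include a short derivation from (Z2).

\begin{proposition}\label{prop:level}
For a staircase $\theta$,
\[
\PP[\cP=\sigma]=\sum_{\alpha\sim\beta,\ \sigma(\alpha)=\sigma}\frac{\cZ_\alpha}{\cU_\beta}.
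\]
\end{proposition}
\begin{proof}
Consider a GFF whose boundary data has jumps $2\lambda\beta_k$ at the points $x_k$, where $\beta$ is balanced. We claim that it has a thin local set $\mathcal L$ made of $N$ disjoint crosscuts, with two properties. Its link pattern equals $\alpha$ with probability $\one\{\alpha\sim\beta\}\cZ_\alpha/\cU_\beta$. Given $\mathcal L$, the field has constant boundary values in each face.

We use induction on $N$. Choose $k$ with $\beta_k=1$, and let $\eta$ be the level line from $x_k$ whose height is the midpoint of the jump. It is an $\mathrm{SLE}_4(\underline\rho)$ with weights $2\beta_l$ at $x_l$~\cite{SS13,WW17}, so its drift is $4\partial_k\log\cU_\beta$. A Loewner chain with drift $4\partial_k\log\cZ$ is an $\mathrm{SLE}_4$ weighted by a local martingale that is linear in $\cZ$. Hence Lemma~\ref{lem:block} shows that $\eta$ has law $\sum_{\alpha\sim\beta}(\cZ_\alpha/\cU_\beta)\PP_\alpha$. By (Z2) and Lemma~\ref{lem:block} again, it ends at a point $x_l$ for which the sequences $\beta^L,\beta^R$ on its two sides are balanced, and on this event its law is
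\[
\cU_\beta^{-1}\,|x_k-x_l|^{-1/2}\,\cU_{\beta^L}(\HH^L_\eta)\,\cU_{\beta^R}(\HH^R_\eta)\,\ud\PP_{k,l}.
\]
Given $\eta$, the fields on the two sides are independent, with jumps $2\lambda\beta^L$ and $2\lambda\beta^R$. By induction, they produce the patterns $\alpha^L,\alpha^R$ with probability $\cZ_{\alpha^L}\cZ_{\alpha^R}/(\cU_{\beta^L}\cU_{\beta^R})$. Multiplying, and integrating over $\eta$ with (Z2), gives $\cZ_\alpha/\cU_\beta$. This proves the claim.

Now take the boundary data $2\lambda\theta$. Add to $\mathcal L\cup\partial\HH$ the first passage sets of the fields in the faces of positive height. The result has the property in (B3), so it equals $\mathbb A$. Thus $\overline{\mathbb A\cap\HH}$ contains all the crosscuts and is contained in the closures of the faces of positive height. By~\eqref{eq:face}, the partition in Lemma~\ref{lem:hulls} is $\sigma(\alpha)$.
\end{proof}

\subsection{Expansion of the Determinant}

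Let $o(\beta)$ be the number of odd $k$ with $\beta_k=-1$. For vectors $\xi_1,\dots,\xi_{2N}\in\C^2$, set
\[
\omega_\beta(\alpha;\xi):=(-1)^{o(\beta)}\prod_{\{k,l\}\in\alpha,\ k\text{ odd}}[\xi_k,\xi_l].
\]
Below, $a$ runs over the up-steps ($\beta_a=1$) and $b$ over the down-steps ($\beta_b=-1$). If $\alpha\sim\beta$, then $\omega_\beta(\alpha;\xi)=\prod_{\{a,b\}\in\alpha}[\xi_a,\xi_b]$. We also recall Cauchy's formula
\begin{equation}\label{eq:cauchy}
\det\Big(\frac1{p_r-q_{r'}}\Big)_{r,r'}=\frac{\prod_{r<r'}(p_r-p_{r'})(q_{r'}-q_r)}{\prod_{r,r'}(p_r-q_{r'})}.
\end{equation}

\begin{lemma}\label{lem:multilinear}
For every balanced $\beta$ and all $\xi$,
\[
\sum_\alpha\frac{\cZ_\alpha}{\cU_\beta}\,\omega_\beta(\alpha;\xi)=\det\Big(\frac{[\xi_a,\xi_b]}{x_a-x_b}\Big)\Big/\det\Big(\frac1{x_a-x_b}\Big),
\]
where the sum is over all link patterns.
\end{lemma}
\begin{proof}
Both sides are linear in each $\xi_k$. Fix a basis with $[e_{+1},e_{-1}]=1$. It suffices to take $\xi_k=e_{\beta'_k}$ for a sign sequence $\beta'$. If $\beta'$ is not balanced, both sides vanish. Otherwise $R:=\{k\colon\beta'_k\ne\beta_k\}$ consists of $s$ up-steps and $s$ down-steps of $\beta$, for some $s$. By Lemma~\ref{lem:block}, the left-hand side equals
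\[
(-1)^{o(\beta)+o(\beta')}\,\frac{\cU_{\beta'}}{\cU_\beta}=(-1)^{\sum_{k\in R}k}\prod_{k\in R,\ l\notin R}|x_k-x_l|^{-\beta_k\beta_l}.
\]
On the right, list the rows and columns in $R$ first. The matrix in the numerator is then block diagonal, and its $R$-block is minus a Cauchy matrix. By~\eqref{eq:cauchy}, the ratio equals
\[
(-1)^s\prod_{k\in R,\ l\notin R}(x_k-x_l)^{-\beta_k\beta_l}.
\]
Write $R=\{k_1<\dots<k_{2s}\}$. The number of negative factors is $\sum_r\big((2N-k_r)-(2s-r)\big)$, which is congruent to $s+\sum_{k\in R}k$ modulo $2$. So the signs agree.
\end{proof}

Given a normalized $y$, put $\xi_k=y_{2i-1}$ for the up-steps in $A_i$, and $\xi_k=y_{2i}$ for the down-steps in $A_i$. We denote the resulting function of $y$ by $W_\beta(\alpha):=\omega_\beta(\alpha;\xi)$.

\begin{proposition}\label{prop:det}
For a staircase $\theta$ and a normalized $y$,
\[
\exp\Big(-\sum_{i<j}h_{ij}\Big)\,D_\theta(g(y))=\sum_\alpha\frac{\cZ_\alpha}{\cU_\beta}\,W_\beta(\alpha)(y).
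\]
\end{proposition}
\begin{proof}
Let $C_{ij}$ be the matrix $(1/(x_a-x_b))$ with $x_a\in A_i$ and $x_b\in A_j$. We have $F_j(z)=\prod_b(z-x_b)/\prod_a(z-x_a)$, with products over the steps in $A_j$. Border $C_{jj}$ by a row indexed by $z$ and a column indexed by $w$. Computing the resulting determinant both by~\eqref{eq:cauchy} and by a Schur complement gives
\[
\frac{F_j(w)/F_j(z)-1}{z-w}=\sum_{x_a,x_b\in A_j}\frac1{z-x_b}\,(C_{jj}^{-1})_{ba}\,\frac1{w-x_a}.
\]
Hence the operator in~\eqref{eq:D} factors as $XY$. Here $Y$ sends $f$ to the vector of integrals $\oint f(w)(w-x_a)^{-1}\frac{\ud w}{2\pi\ii}$, each taken over the circle around $x_a$. For $x_b\in A_j$ and $i\ne j$, the function $1/(z-x_b)$ is holomorphic inside $\gamma_i$. Therefore $YX$ has blocks $g_{ij}C_{ij}C_{jj}^{-1}$ for $i\ne j$, and zero diagonal blocks. If $g_{ii}=1$ for all $i$, we obtain
\begin{equation}\label{eq:finite}
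D_\theta(g)=\det(1+YX)=\frac{\det(g_{ij}C_{ij})_{i,j}}{\prod_j\det C_{jj}}.
\end{equation}
Next, two integrations by parts give
\begin{equation}\label{eq:h}
\sum_{x_k\in A_i,\ x_l\in A_j}\beta_k\beta_l\log|x_k-x_l|=h_{ij}.
\end{equation}
By~\eqref{eq:cauchy} and~\eqref{eq:h}, the value of~\eqref{eq:finite} at $g_{ij}\equiv1$ is $\exp(\sum_{i<j}h_{ij})$. Finally, $[\xi_a,\xi_b]=g(y)_{ij}$ when $x_a\in A_i$ and $x_b\in A_j$, so Lemma~\ref{lem:multilinear} finishes the proof.
\end{proof}

\subsection{Extracting the Partition}

The next proposition is the main step: one functional $\Lambda_\sigma$ reads off the connectivity for all staircases at once.

\begin{proposition}\label{prop:extract}
For every staircase and every link pattern $\alpha$, the function $W_\beta(\alpha)$ is a linear combination of monomials $t^G$ with $G$ admissible, and
\begin{equation}\label{eq:extract}
\Lambda_\sigma\big(W_\beta(\alpha)\big)=\one\{\alpha\sim\beta,\ \sigma(\alpha)=\sigma\}.
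\end{equation}
\end{proposition}
\begin{proof}
We argue by induction, first on $N$ and then on the number of \emph{inversions}, that is, of pairs formed by a down-step and a later up-step in the same interval.

\emph{Suppose that there are no inversions.} Merge the up-steps of $A_i$ into the vertex $2i-1$, and its down-steps into the vertex $2i$. If $\alpha$ links two steps that are merged, then $W_\beta(\alpha)=0$ and $\alpha\not\sim\beta$. Otherwise, after deleting the chords $\{2i-1,2i\}$, the links form an admissible $G$, and $W_\beta(\alpha)=\pm t^G$. We have $\alpha\sim\beta$ exactly when all chords of $G$ join odd to even vertices. In that case the sign is $+$ and $\sigma(\alpha)=\sigma(\operatorname{supp}G)$. So~\eqref{eq:extract} follows from Lemma~\ref{lem:laurent}.

\emph{Suppose that there is an inversion.} Then some $A_i$ contains consecutive steps with $(\beta_k,\beta_{k+1})=(-1,1)$. Let $\beta^\wedge$ be obtained by exchanging these two signs, and $\beta^0$ by deleting them. Both come from staircases to which the induction hypothesis applies. If $\{k,k+1\}\in\alpha$, let $\alpha^0$ be $\alpha$ without this link, and put $m=2$. Otherwise, let $\alpha^0$ be obtained by linking the partners of $k$ and $k+1$ to each other, and put $m=1$. We claim that
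\begin{equation}\label{eq:skein}
W_\beta(\alpha)+W_{\beta^\wedge}(\alpha)=m\,W_{\beta^0}(\alpha^0).
\end{equation}
Write $w=y_{2i-1}$ and $v=y_{2i}$, so that $[w,v]=1$. In exactly one of $\beta,\beta^\wedge$, the odd index among $k,k+1$ is a down-step, and this contributes a minus sign. For $m=2$, the claim therefore reduces to $[w,v]-[v,w]=2$. For $m=1$, it reduces to the identity
\[
[\xi,v]\,[w,\xi']-[\xi,w]\,[v,\xi']=[\xi,\xi'],
\]
where $\xi$ and $\xi'$ are the vectors at the odd and the even partner, respectively.

It remains to check that the right-hand side of~\eqref{eq:extract} also satisfies~\eqref{eq:skein}. This is immediate for $m=2$, so let $m=1$. If $\alpha^0\not\sim\beta^0$, then $\alpha$ is compatible with neither $\beta$ nor $\beta^\wedge$. If $\alpha^0\sim\beta^0$, then it is compatible with exactly one of them, and we must show that $\sigma(\alpha)=\sigma(\alpha^0)$.

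For this, it suffices that $A_i$ and the two ends of the new link lie in one block of $\sigma(\alpha^0)$. Consider the face of $\alpha^0$ adjacent to the place in $A_i$ where the two steps were deleted. The new link lies on its boundary. Its height is the value of $\theta$ just before the down-step $x_k$, which is at least one. Hence~\eqref{eq:face} applies.
\end{proof}

Applying $\Lambda_\sigma$ to Proposition~\ref{prop:det}, and using Propositions~\ref{prop:extract} and~\ref{prop:level}, we obtain~\eqref{eq:main} for all staircases.

\section{General Boundary Data}\label{sec:general}

We now pass to the limit. We write $\theta^m\rightharpoonup\theta$ if the functions $\theta^m\ge0$ are uniformly bounded, vanish outside $\bigcup_iA_i$, and converge to $\theta$ in the weak-$*$ topology of $L^\infty$. Every $\theta$ is such a limit of staircases. To see this, cut the intervals into short pieces. On each piece, replace $\theta$ by a step function with the same integral that takes two consecutive integer values. Then split the larger jumps into nearby unit jumps.

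\subsection{Continuity: Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:contD}
If $\theta^m\rightharpoonup\theta$, then the numbers $h_{ij}$ converge, and $D_{\theta^m}(g)\to D_\theta(g)$ locally uniformly in $g$.
\end{lemma}
\begin{proof}
The first statement holds because the intervals are at positive distance. The functions $F_j^{\pm1}$ converge uniformly on all the circles, and hence so do the kernels. By Hadamard's inequality, the Fredholm series converge as well.
\end{proof}

\begin{lemma}\label{lem:contP}
If $\theta^m\rightharpoonup\theta$, then the partitions $\cP^m$ converge in law to $\cP$.
\end{lemma}
\begin{proof}
We work in the disc. The products $\theta^m(x)\theta^m(x')$ converge weak-$*$, and the Brownian excursion measure gives finite mass to the paths of diameter larger than $\varepsilon$. Hence the intensities~\eqref{eq:intensity}, restricted to such paths, converge weakly. We may therefore couple the models so that they share the loop soup, and so that almost surely, for each rational $\varepsilon>0$, the finite collections of excursions of diameter larger than $\varepsilon$ converge uniformly. Since the intervals are disjoint and closed, the endpoints of a converging excursion eventually lie in the same intervals as those of its limit.

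By (B2), each chain of the limiting model persists for large $m$. So $\cP^m$ is eventually coarser than $\cP$ or equal to it.

For the converse, fix $\varepsilon>0$. For large $m$, every excursion of $\cC_i^m$ lies within distance $\varepsilon$ of $\cC_i$, since the small ones stay near $A_i$ and the large ones converge. Consider a filling of diameter larger than $\varepsilon$ that is not part of $\cC_i$. It is at positive distance from the compact set $\cC_i$, so for large $m$ it is not part of $\cC_i^m$. There are finitely many such fillings. Thus $\cC_i^m$ eventually lies within distance $2\varepsilon$ of $\cC_i$. If $\cC_i$ and $\cC_j$ are disjoint, it follows that $\cC_i^m$ and $\cC_j^m$ are eventually disjoint. By Lemma~\ref{lem:hulls}, $\cP^m=\cP$ for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take staircases $\theta^m\rightharpoonup\theta$. Formula~\eqref{eq:main} holds for each of them by Section~\ref{sec:stair}. Its left-hand side converges by Lemma~\ref{lem:contP}. Its right-hand side converges by Lemma~\ref{lem:contD}, because $\Lambda_\sigma$ is a finite sum of integrals over compact tori.
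\end{proof}

We also need the continuum version of~\eqref{eq:reflect}. We say that a partition \emph{splits along} $S\subset\{1,\dots,n\}$ if $S$ is a union of its blocks.

\begin{lemma}\label{lem:split}
For every $\theta$ and $S$, we have $\PP[\cP\text{ splits along }S]=\exp\big(-\sum_{i\in S,\,j\notin S}h_{ij}\big)$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:contD} and~\ref{lem:contP}, it suffices to treat staircases. Let $\beta'$ be obtained from $\beta$ by reversing the signs on the intervals outside $S$. Its partial sums are non-negative on the intervals in $S$ and non-positive on the others. If $\alpha\sim\beta'$, then each link joins two steps between the same two consecutive heights, so no link joins $S$ to its complement. Hence $\alpha\sim\beta'$ if and only if $\alpha\sim\beta$ and $\sigma(\alpha)$ splits along $S$. By Proposition~\ref{prop:level} and Lemma~\ref{lem:block}, the probability is $\cU_{\beta'}/\cU_\beta$. Now use~\eqref{eq:h}.
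\end{proof}

For $n=3$, this lemma and the first part of Corollary~\ref{cor:examples} determine all five probabilities.

\subsection{Three and Four Arcs}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In both parts, we must show that $\Lambda_\sigma(D_\theta)$ equals a simpler linear expression in $D_\theta$. By Lemma~\ref{lem:contD} and Propositions~\ref{prop:det} and~\ref{prop:extract}, it suffices to compare the two functionals on $t^G$ for admissible $G$. We will evaluate at configurations $y$ for which $t_e=0$ on all the sides $\{2i,2i+1\}$, including $\{2n,1\}$. Then $t^G=0$ unless $G$ consists of diagonals only.

Suppose that $G$ is admissible, non-empty, and consists of diagonals. Take one of its chords, and on each side of it take an innermost chord of $G$, possibly the chord itself. The vertices cut off by an innermost chord have degree zero. By admissibility, so do the other vertices belonging to the same intervals. Hence there are four intervals, in cyclic order, whose degrees are alternately positive and zero.

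For $n=3$ this is impossible. Take $y=\big((1,0),(0,1),(0,1),(-1,-1),(1,1),(-1,0)\big)$. Then $t^G=\one\{G=\emptyset\}$, which equals $\Lambda_\sigma(t^G)$ for the partition into singletons. The non-zero off-diagonal entries of $g(y)$ are $g_{12}=-1$ and $g_{23}=g_{31}=1$, so $D_\theta(g(y))=\det(1-K_{12}K_{23}K_{31})$.

For $n=4$, such a $G$ involves only $A_1,A_3$ or only $A_2,A_4$. The degree and non-crossing conditions then force $t^G=(g_{13}g_{31})^k$ or $t^G=(g_{24}g_{42})^k$, with $k\ge1$. Take
\[
y=\big((1,0),(0,1),(0,1),(-1,-1),(1,1),(t-1,t),(1-t^{-1},1),(-1,0)\big).
\]
Then $g(y)=g_t$, with $g_{13}g_{31}=t$ and $g_{24}g_{42}=1/t$. The contour integral in the statement adds up the coefficients of the positive powers of $t$. By Lemma~\ref{lem:laurent}, it agrees with $\Lambda_\sigma$ for $\sigma=\{\{1,3\},\{2\},\{4\}\}$. By planarity, this is the only possible monochromatic partition that connects $A_1$ to $A_3$. The claim follows from~\eqref{eq:signed}, which is proved next.
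\end{proof}

\section{Metric Graph GFF}\label{sec:metric}

In this section we prove Theorem~\ref{thm:lattice}. Conformal invariance of the limit follows from its identification with the continuum model.

\subsection{Disjoint Arcs}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:lattice}]
Consider first the data $|u|$. By (M1) and (M2), we can couple the models along any sequence $\delta\to0$ so that the loops and excursions converge almost surely. By (B2), each continuum chain is approximated by chains on the metric graph. Hence, almost surely, $\cP^\delta$ is eventually coarser than $\cP$ or equal to it. In particular, for each $S$,
\[
\PP[\cP^\delta\text{ splits along }S\text{ and }\cP\text{ does not}]\longrightarrow0.
\]
By (M3) and Lemma~\ref{lem:split}, the probability that $\cP^\delta$ splits along $S$ converges to the probability that $\cP$ does. So the symmetric difference of these two events has probability tending to zero. A partition is determined by the sets along which it splits, and therefore $\PP[\cP^\delta\ne\cP]\to0$.

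By (M3), the law of $\cP^\delta$ for the data $u$ is its law for $|u|$ conditioned on being monochromatic. The probability of this event converges to $\exp(-\sum_{i<j\colon s_i\ne s_j}h_{ij})$. Dividing~\eqref{eq:main} by this number gives~\eqref{eq:signed}.
\end{proof}

\subsection{Touching Arcs}

Let $\mathcal X$ be the set of points where two arcs touch. For $x\in\mathcal X$, fix a conformal map $\varphi_x\colon\Omega\to\HH$ with $\varphi_x(x)=0$, and set $B_\rho(x):=\{z\in\overline\Omega\colon|\varphi_x(z)|\le\rho\}$. Choose $d>0$ so that no $B_d(x)$ meets two arcs of the same sign. For $L>8$, put $r:=d/L^3$ and $B:=\bigcup_{x\in\mathcal X}B_r(x)$. Let $\cP^\delta_B$ be defined like $\cP^\delta$, but using only paths that avoid $B$. We write $u^0=u$.

\begin{lemma}\label{lem:local}
There is a function $\psi$, with $\psi(L)\to0$ as $L\to\infty$, such that for the data $u^\varepsilon$ with any small $\varepsilon\ge0$,
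\[
\limsup_{\delta\to0}\PP[\cP^\delta\ne\cP^\delta_B]\le\psi(L).
\]
\end{lemma}
\begin{proof}
By (M1) and (M3), we may use the loops and excursions for $|u^\varepsilon|$, conditioned on the decreasing event that no chain joins arcs of opposite signs. A \emph{piece} is an excursion or a cluster of loops. Let $\mathcal B$ be the event that some piece meets both $B_\rho(x)$ and the complement of $B_{L\rho}(x)$, for some $x\in\mathcal X$ and $\rho\in\{r,Lr,L^2r\}$.

Cutting chains at their excursions, we see that $\cP^\delta$ is generated by connected unions of at most three pieces that join two distinct arcs. These arcs have the same sign. If such a union meets $B_r(x)$ and $\mathcal B$ does not occur, then the union is contained in $B_d(x)$, which contradicts the choice of $d$. Hence $\cP^\delta=\cP^\delta_B$ outside $\mathcal B$.

The event $\mathcal B$ is increasing. By the Harris inequality for Poisson processes~\cite[Chapter~20]{LP18}, removing the conditioning can only increase its probability. So can replacing $|u^\varepsilon|$ by the constant $\max|u|$. Lemma~\ref{lem:cross} now gives the bound.
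\end{proof}

\begin{lemma}\label{lem:tv}
Fix $L$. The total variation distance between the laws of $\Gamma^\delta$ outside $B$, for the data $u$ and for the data $u^\varepsilon$, tends to zero as $\delta\to0$ and then $\varepsilon\to0$.
\end{lemma}
\begin{proof}
The two fields differ by the harmonic extension $f$ of $u-u^\varepsilon$. Let $\chi$ be a smooth cutoff that vanishes near $\mathcal X$ and equals one on a neighborhood of the closure of $\overline\Omega\setminus B$. For small $\varepsilon$, the function $\chi f$ vanishes at the boundary vertices, and it equals $f$ outside $B$. Since $f$ is harmonic, the Dirichlet energy of $\chi f$ equals
\[
\sum_{\text{edges }\{z,z'\}}f(z)f(z')\,(\chi(z)-\chi(z'))^2.
\]
The sum $\sum(\chi(z)-\chi(z'))^2$ is bounded uniformly in $\delta$. By the discrete Beurling estimate, $f$ tends to zero uniformly on the edges where $\chi$ varies. So the energy tends to zero, and the Cameron--Martin formula gives the claim.
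\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:lattice}]
The partition $\cP_B^\delta$ is a function of the field outside $B$. By the first part and Lemmas~\ref{lem:local} and~\ref{lem:tv},
\[
\limsup_{\varepsilon\to0}\ \limsup_{\delta\to0}\ \big|\PP_u[\cP^\delta=\sigma]-P_\sigma(u^\varepsilon)\big|\le2\psi(L).
\]
Letting $L\to\infty$ shows that $\lim_{\delta\to0}\PP_u[\cP^\delta=\sigma]$ and $\lim_{\varepsilon\to0}P_\sigma(u^\varepsilon)$ both exist and are equal. The argument applies to any gaps that shrink to $\mathcal X$, so the common value is conformally invariant.
\end{proof}

\appendix
\section{A Crossing Estimate}\label{app}

\begin{lemma}\label{lem:cross}
Consider the metric graph loop soup, and the excursions for a constant boundary value $M$. The upper limit, as $\delta\to0$, of the probability that some excursion or cluster of loops meets both $B_\rho(x)$ and the complement of $B_{L\rho}(x)$ tends to zero as $L\to\infty$, uniformly in $\rho$.
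\end{lemma}
\begin{proof}
For excursions, (M2) bounds the upper limit by the intensity of the Brownian excursions in $\HH$ that meet both $\{|z|\le\rho\}$ and $\{|z|\ge L\rho\}$. This intensity is finite, does not depend on $\rho$, and decreases to zero as $L\to\infty$.

For clusters of loops, add an independent process of excursions with boundary value $2\lambda$ on
\[
J=\varphi_x^{-1}\big([-2\rho,2\rho]\big)\qquad\text{and}\qquad J'=\varphi_x^{-1}\big(\{t\in\R\colon L\rho/2\le|t|\le L\rho\}\big),
\]
and zero elsewhere. Consider the half-annuli $\{\rho<|\varphi_x|<2\rho\}$ and $\{L\rho/2<|\varphi_x|<L\rho\}$. By (M2) and scale invariance, with probability at least $c+o(1)$, each of them contains an excursion that joins its two ends. Here $c>0$ is an absolute constant. A crossing cluster of loops must meet both of these excursions, and then it connects $J$ to $J'$. By (M3), the probability of such a connection has a limit that is $O(1/L)$. Since loops and excursions are independent, the upper limit of the probability of a crossing cluster is $O(1/L)$ as well.
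\end{proof}

{\small
\begin{thebibliography}{CKLP13}

\bibitem[ALS20a]{ALS20a} J.~Aru, T.~Lupu, and A.~Sep\'ulveda. First passage sets of the 2D continuum Gaussian free field. \emph{Probab. Theory Related Fields}, 176, 2020.

\bibitem[ALS20b]{ALS20b} J.~Aru, T.~Lupu, and A.~Sep\'ulveda. The first passage sets of the 2D Gaussian free field: convergence and isomorphisms. \emph{Comm. Math. Phys.}, 375, 2020.

\bibitem[BC21]{BC21} M.~Basok and D.~Chelkak. Tau-functions \`a la Dub\'edat and probabilities of cylindrical events for double-dimers and CLE(4). \emph{J. Eur. Math. Soc.}, 23, 2021.

\bibitem[BCL16]{BCL16} T.~van de Brug, F.~Camia, and M.~Lis. Random walk loop soups and conformal loop ensembles. \emph{Probab. Theory Related Fields}, 166, 2016.

\bibitem[CKLP13]{CKLP13} G.~Cerulli Irelli, B.~Keller, D.~Labardini-Fragoso, and P.-G.~Plamondon. Linear independence of cluster monomials for skew-symmetric cluster algebras. \emph{Compos. Math.}, 149, 2013.

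\bibitem[Dub19]{Dub19} J.~Dub\'edat. Double dimers, conformal loop ensembles and isomonodromic deformations. \emph{J. Eur. Math. Soc.}, 21, 2019.

\bibitem[DWW22]{DWW22} J.~Ding, M.~Wirth, and H.~Wu. Crossing estimates from metric graph and discrete GFF. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 58(3):1740--1774, 2022.

\bibitem[GL18]{GL18} P.~Gavrylenko and O.~Lisovyy. Fredholm determinant and Nekrasov sum representations of isomonodromic tau functions. \emph{Comm. Math. Phys.}, 363, 2018.

\bibitem[HLW26]{HLW26} C.~Huang, M.~Liu, and H.~Wu. Gaussian free field in annulus: BPZ equations and crossing probabilities for level lines. Preprint, arXiv:2607.27786, 2026.

\bibitem[Ken14]{Ken14} R.~Kenyon. Conformal invariance of loops in the double-dimer model. \emph{Comm. Math. Phys.}, 326, 2014.

\bibitem[KPS26]{KPS26} A.~Karrila, E.~Peltola, and L.~Schoug. Level lines of the Gaussian free field and $c=1$ degenerate conformal blocks. Preprint, arXiv:2606.22228, 2026.

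\bibitem[KW11]{KW11} R.~Kenyon and D.~Wilson. Boundary partitions in trees and dimers. \emph{Trans. Amer. Math. Soc.}, 363(3):1325--1364, 2011.

\bibitem[LiW21]{LiW21} M.~Liu and H.~Wu. Scaling limits of crossing probabilities in metric graph GFF. \emph{Electron. J. Probab.}, 26, article 37, 2021.

\bibitem[LP18]{LP18} G.~Last and M.~Penrose. \emph{Lectures on the Poisson process}. Cambridge University Press, 2018.

\bibitem[Lup16]{Lup16} T.~Lupu. From loop clusters and random interlacements to the free field. \emph{Ann. Probab.}, 44, 2016.

\bibitem[Lup19]{Lup19} T.~Lupu. Convergence of the two-dimensional random walk loop-soup clusters to CLE. \emph{J. Eur. Math. Soc.}, 21, 2019.

\bibitem[LuW18]{LuW18} T.~Lupu and W.~Werner. The random pseudo-metric on a graph defined via the zero-set of the Gaussian free field on its metric graph. \emph{Probab. Theory Related Fields}, 171:775--818, 2018.

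\bibitem[PW19]{PW19} E.~Peltola and H.~Wu. Global and local multiple SLEs for $\kappa\le4$ and connection probabilities for level lines of GFF. \emph{Comm. Math. Phys.}, 366, 2019. arXiv:1703.00898.

\bibitem[SS13]{SS13} O.~Schramm and S.~Sheffield. A contour line of the continuum Gaussian free field. \emph{Probab. Theory Related Fields}, 157:47--80, 2013.

\bibitem[SW12]{SW12} S.~Sheffield and W.~Werner. Conformal loop ensembles: the Markovian characterization and the loop-soup construction. \emph{Ann. of Math.}, 176, 2012.

\bibitem[WW17]{WW17} M.~Wang and H.~Wu. Level lines of Gaussian free field I: zero-boundary GFF. \emph{Stochastic Process. Appl.}, 127(4):1045--1124, 2017.

\end{thebibliography}}
\end{document}
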